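# Cartan gravity, non-Abelian gauge fields, and chiral matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Cartan gravity the co-tetrad and the spin connection are parts of a single gauge connection, and the action is a polynomial in differential forms. Westman and Zlosnik found an $SO(1,5)$ theory of this kind that contains Einstein–Maxwell theory. They left open the extension to non-Abelian fields and the coupling to matter. We solve both problems at the classical level. We first give an explicit $SO(1,4+n)$ action for gravity and any compact semisimple gauge group of dimension $n$. We then show that the symmetry breaking fields can be varied freely, without Lagrange multipliers and without adding degrees of freedom: a non-degenerate solution that meets the vacuum orbit at one point stays on it everywhere. A simple group admits such a unification precisely when its Lie algebra contains a gauge-neutral Lorentz vector. It follows that every Einstein–Cartan–Yang–Mills theory with scalars and Weyl fermions is exactly a broken phase of a polynomial, metric-free gauge theory of a simple group. For the standard model with right-handed neutrinos the group can be $SL(64,\mathbb R)$, with each family in one fundamental representation and no mirror fermions.

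## 1 Introduction

Einstein–Cartan theory describes gravity by a co-tetrad $e^I$ and a spin connection $\omega^{IJ}$. Only the second of these is a gauge field. In Cartan gravity [1–3] the two are recovered from a de Sitter connection and a symmetry breaking "contact vector" $V^A$, with $e^A=DV^A$. No metric is needed to write the action.

Westman and Zlosnik [4] extended this description to matter. They also showed that an $SO(1,5)$ connection with two contact vectors yields the Einstein–Maxwell equations. Three difficulties remained.

1. The unified gauge field is Abelian. Their later review [5] regards it as unclear whether a non-Abelian version exists.
2. The contact vectors are prescribed. Already in pure gravity, varying the contact vector generally changes the theory [6].
3. The unified theory has no matter. Moreover, de Sitter spinors are not chiral, whereas the observed fermions are.

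The purpose of this paper is to remove all three. By a *standard theory* we mean Einstein–Cartan gravity minimally coupled to the Yang–Mills fields of a compact connected group $\mathsf K$, to scalars in a real representation $\rho$, and to left-handed Weyl fermions in a complex representation $\mathcal R$. The invariant polynomial potential, the masses and the Yukawa couplings are arbitrary.

A *Cartan unification* of a standard theory is a gauge theory of a simple group $\mathsf G$, containing a subgroup $\mathsf H$ with Lie algebra $\mathfrak h=\mathfrak{so}(1,3)\oplus\mathfrak k$, that meets the following requirements.

- **Polynomial simplicity and the gauge principle** [4]. The fields are one $\mathsf G$-connection and zero-forms in finite-dimensional linear representations of $\mathsf G$, which we call multiplets. The Lagrangian is an invariant four-form, polynomial in the zero-forms, their covariant derivatives and the curvature.
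- **Spontaneous breaking.** All fields are varied freely. One multiplet $\Phi$, the contact field, has a vacuum orbit $\mathcal O=\mathsf G\Phi_0$, and $\mathsf H$ is the identity component of the stabilizer of $\Phi_0$. The co-tetrad has the form $L(\Phi)D\Phi$ with $L$ a covariant polynomial.
- **Exactness.** Consider smooth solutions on a connected spacetime with nowhere vanishing volume form. If $\Phi$ lies on $\mathcal O$ at one point, it lies on $\mathcal O$ everywhere. Locally and up to gauge, these solutions are exactly those of the standard theory, and all remaining field components are fixed algebraically.

We shall establish three statements.

**(I)** Every standard theory has a Cartan unification, with $\mathsf G=SL(4N,\mathbb R)$ for a suitable $N$.

**(II)** A given pair $\mathsf H\subset\mathsf G$ admits a Cartan unification of Einstein–Yang–Mills theory if and only if $\mathfrak g$ contains a Lorentz vector on which $\mathsf K$ acts trivially.

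**(III)** The standard model with right-handed neutrinos has a Cartan unification with $\mathsf G=SL(64,\mathbb R)$ whose fermion multiplets contain only the quarks and leptons. Without right-handed neutrinos, no simple group allows this.

The paper is arranged as follows. Section 2 constructs an explicit non-Abelian model with prescribed contact fields, and Section 3 makes those fields dynamical. Section 4 treats general groups and matter and proves (II). Section 5 turns to chirality and proves (I) and (III). Section 6 compares other approaches, and Section 7 concludes. The longer calculations are in the appendices.

## 2 A unification of non-Abelian gauge fields and gravity

### 2.1 Notation

Indices $I,\dots,N$ are Lorentz indices, with $\eta_{IJ}=\mathrm{diag}(-1,1,1,1)$ and $\epsilon_{0123}=1$. Products of forms are wedge products. We write

$$
\Sigma=\tfrac1{4!}\epsilon_{IJKL}e^Ie^Je^Ke^L,\qquad \Sigma_I=\tfrac1{3!}\epsilon_{IJKL}e^Je^Ke^L,\qquad e^J\Sigma_I=\delta^J_I\,\Sigma. \tag{1}
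$$

The unified connection is $\mathcal A$, its curvature is $F$, and its covariant derivative is $D$. The Yang–Mills potential and field strength are $A^a$ and $G^a$. The vector representation of the Lorentz group is $\mathbf 4$, and $\xi=1/(32\pi G_N)$.

### 2.2 Why the Abelian model does not generalize directly

The $SO(1,5)$ connection of [4] consists of $\omega^{IJ}$, $e^I$, an auxiliary one-form $B^I$ and the Maxwell potential $\mathcal A^{45}$. The two contact vectors are stabilized only by the Lorentz group. With these vectors held fixed, a rotation in the $45$-plane mixes $e^I$ with $B^I$ and changes the Palatini term. The Maxwell symmetry arises instead because the gauge-fixed action contains $\mathcal A^{45}$ only through $d\mathcal A^{45}$. It is an additional symmetry rather than an unbroken subgroup.

If $\mathsf K$ is to be an unbroken subgroup, the counting must change. Suppose that a Lie algebra consisted of $\mathfrak{so}(1,4)\oplus\mathfrak k$ and only the auxiliary directions $\mathbf 4\otimes\mathfrak k$. The latter would form a de Sitter representation made entirely of Lorentz vectors. Since $\mathbf 4\otimes\mathbf 4$ contains no vector, the de Sitter translations would act on it as zero. So would their commutators, the Lorentz generators, which is a contradiction. Further components of the connection are therefore unavoidable, and the field equations must remove them.

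### 2.3 The contact fields

Let $\mathfrak k$ be compact semisimple of dimension $n$. Choose totally antisymmetric structure constants with $f_{acd}f_{bcd}=\delta_{ab}$. Take $\mathsf G=SO_0(1,4+n)$ and split the vector index as $A=(I,4,a)$. The contact field is a triple of antisymmetric tensors $\Phi=(V^A,E^{ABCD},f^{ABC})$, whose vacuum value has the non-zero components

$$
\Phi_0:\qquad V^4=1,\qquad E^{IJKL}=\epsilon^{IJKL},\qquad f^{abc}. \tag{2}
$$

At $\Phi_0$ the polynomials

$$
P^A{}_B=-\tfrac16E^{ACDH}E_{BCDH},\qquad Q^A{}_B=f^{ACD}f_{BCD} \tag{3}
$$

project onto the $I$ and $a$ directions. The stabilizer preserves these subspaces and acts on the second by automorphisms of $\mathfrak k$. Its Lie algebra is therefore $\mathfrak{so}(1,3)\oplus\mathfrak k$.

For the rest of this section $\Phi$ is prescribed to lie on the orbit of (2). The symbol $\overset*=$ denotes equality in the gauge $\Phi=\Phi_0$. In that gauge we name the parts of the connection as follows:

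$$
\mathcal A^{IJ}=\omega^{IJ},\quad \mathcal A^{I4}=\frac{e^I}{\ell},\quad \mathcal A^{Ia}=B^{Ia},\quad \mathcal A^{4a}=C^a,\quad \mathcal A^{ab}=-f^{abc}A^c+X^{ab}, \tag{4}
$$

where $f_{abc}X^{ab}=0$ and $\ell$ is a length. The one-forms $C$ and $X$ are the extra components anticipated in Section 2.2.

Now define the covariant polynomials

$$
e^A=\ell P^A{}_BDV^B,\qquad \mathcal B^{AB}=(Df^{ACD})f^B{}_{CD},\qquad \mathcal B_\perp^{AB}=(\delta^A_C-P^A{}_C)\mathcal B^{CB}. \tag{5}
$$

Clearly $e^A\overset*=(e^I,0,0)$. Appendix A shows that the only non-zero components of $\mathcal B$ are

$$
\mathcal B^{Ib}\overset*=B^{Ib},\qquad \mathcal B^{4b}\overset*=C^b,\qquad \mathcal B^{ab}\overset*=X^{ab}. \tag{6}
$$

Substituting (4) into $F^{AB}=d\mathcal A^{AB}+\mathcal A^A{}_C\mathcal A^{CB}$ gives

$$
F^{IJ}\overset*=R^{IJ}-\frac{e^Ie^J}{\ell^2}-B^{Ia}B^{Ja},\qquad
F^{ab}\overset*=-f^{abc}G^c+\nabla X^{ab}-\mathcal B_D{}^a\mathcal B^{Db}, \tag{7}
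$$

where $\nabla$ is the covariant derivative of $(\omega,A)$. Since $f_{abc}\nabla X^{ab}=0$, the Yang–Mills field strength is itself a covariant polynomial:

$$
\mathcal G_C\equiv-f_{ABC}\left(F^{AB}+\mathcal B_D{}^A\mathcal B^{DB}\right)\overset*=(0,0,G_c). \tag{8}
$$

### 2.4 The unified action

Let $\Sigma$ and $\Sigma_A$ be given by (1) with $\epsilon_{IJKL}$ replaced by $E_{ABCD}$, and let $Y_{ABC}$ be a zero-form with no index symmetry. For constants $\chi\neq0$ and $\lambda$, consider

$$
\mathcal L=\xi\,E_{ABCD}\,e^Ae^BF^{CD}+\chi\,e_A\mathcal B^{AB}\mathcal G_B-Y^A{}_{BC}\,\mathcal B_\perp^{BC}\,\Sigma_A+\left(\tfrac12Y_{ABC}Y^{ABC}-\lambda\right)\Sigma. \tag{9}
$$

The first two terms play the roles of the two terms of the Abelian model. The terms in $Y$ remove $C$ and $X$.

### 2.5 Equations of motion and recovery of Einstein–Yang–Mills theory

Assume that the co-tetrad is non-degenerate. By (6)–(8), the fields $C$ and $X$ occur only in $\mathcal B_\perp^{BC}\overset*=x_I{}^{BC}e^I$, and the terms in $Y$ are

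$$
\left(-Y^I{}_{BC}\,x_I{}^{BC}+\tfrac12Y_{ABC}Y^{ABC}\right)\Sigma. \tag{10}
$$

Varying $Y$ gives $Y_I{}^{BC}=x_I{}^{BC}$ and sets the other components of $Y$ to zero. Varying $x$ requires each $Y^I$ to be orthogonal to the space of allowed values of $x_I$. That space carries only spacelike indices, so $x=Y=0$. Being quadratic in these fields, (10) drops out of the other equations.

What remains is

$$
\mathcal L\overset*=\xi\,\epsilon_{IJKL}e^Ie^J\Big(R^{KL}-\frac{e^Ke^L}{\ell^2}\Big)-\lambda\Sigma-\xi\,\epsilon_{IJKL}e^Ie^JB^{Ka}B^{La}+\chi\,e_IB^{Ia}G^a. \tag{11}
$$

The last two terms are the first order Yang–Mills action of [4, 7]. The equation for $B^{Ia}$ is algebraic and has a unique solution (Appendix A). Substituting it yields

$$
\mathcal L=\left[\frac{R-2\Lambda}{16\pi G_N}-\frac1{4g^2}G^a_{IJ}G^{aIJ}\right]\Sigma,\qquad g^2=\frac{2\xi}{\chi^2},\qquad \Lambda=\frac6{\ell^2}+8\pi G_N\lambda. \tag{12}
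$$

No weak-field approximation has been made. The term quadratic in $B^{Ia}$ comes from the same curvature term as the Einstein action, and a positive $G_N$ gives the Yang–Mills field positive energy.

## 3 Dynamical contact fields

A potential for $\Phi$ does not by itself preserve this result. Displacements of $\Phi$ off its orbit couple to the curvature and appear differentiated in $D\Phi$. Many of them are Lorentz tensors with indefinite norm. A related obstacle, a change in the rank of the kinetic term off the orbit, was recently identified in projected Yang–Mills theories [8]. We now give a general way of avoiding such effects.

### 3.1 A quartic potential

Let $\Phi$ take values in the multiplet $\mathcal W$, and let $T=\mathfrak g\Phi_0$ be the tangent space of the orbit. We need three ingredients: a closed orbit $\mathcal O$ with a splitting $\mathcal W=T\oplus\mathcal N$, an invariant polynomial $U$, and a covariant polynomial $s:\mathcal W\to\mathcal W$. They must satisfy, for $\sigma\in\mathcal N$,

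$$
U(\Phi_0+\sigma)=\tfrac12U_2(\sigma,\sigma)+O(\sigma^3),\qquad s(\Phi_0+\sigma)=\sigma+O(\sigma^2), \tag{13}
$$

with $U_2$ non-degenerate on $\mathcal N$.

For the model of Section 2 these can be written down. The following quadratic tensors vanish on the orbit:

$$
\begin{gathered}
c_1^{AB}=P^{AB}+Q^{AB}+V^AV^B-\eta^{AB},\qquad c_2^{BC}=V_Af^{ABC},\qquad c_3^{ABCD}=f^{H[AB}f^{C]D}{}_H,\\
c_4^{BCD}=V_AE^{ABCD},\qquad c_5^{ABC}{}_{FH}=E^{ABCD}f_{DFH}.
\end{gathered} \tag{14}
$$

With all indices contracted by $\eta$, introduce the invariant forms

$$
\langle\Phi,\Phi\rangle=V^2-E^2+f^2,\qquad \langle c,c\rangle=c_1^2+c_2^2+c_3^2-c_4^2-c_5^2. \tag{15}
$$

Let $J=\partial c/\partial\Phi$, and let $J^\dagger$ be its adjoint with respect to (15). Appendix B shows that the orbit is closed and that $J^\dagger J$ is diagonalizable at $\Phi_0$, with kernel $T$. Let $\mathcal N$ be its image, and let $q$ be a polynomial with $q(\nu)=1/\nu$ at each of its non-zero eigenvalues $\nu$. Then, for any mass $\mu\ne0$,

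$$
U=\tfrac12\mu^4\langle c,c\rangle,\qquad s=q(J^\dagger J)\,J^\dagger c \tag{16}
$$

satisfy (13).

### 3.2 The corrected contact field

Define the covariant polynomial

$$
\hat\Phi=\Phi-s(\Phi)+\tfrac12s''(\Phi)\big[s(\Phi),s(\Phi)\big], \tag{17}
$$

where $s''$ is the second derivative of $s$. This is a third order Newton-type step towards the orbit. Inserting $s(\Phi_0+\sigma)=\sigma+\frac12s''(\Phi_0)[\sigma,\sigma]+O(\sigma^3)$, we find

$$
\hat\Phi(\Phi_0+\sigma)=\Phi_0+O(\sigma^3). \tag{18}
$$

Let $\mathcal L(\mathcal A,\Phi,\Psi)$ be any invariant polynomial Lagrangian, such as (9), with $\Psi$ standing for the other zero-forms. The dynamical theory is

$$
S=\int\mathcal L(\mathcal A,\hat\Phi,\Psi)-U(\Phi)\,\hat\Sigma, \tag{19}
$$

where $\hat\Sigma$ is the volume form built from $\hat\Phi$. This action is polynomial and gauge invariant, and $\Phi$ is unconstrained.

### 3.3 Equations of motion and recovery of the non-dynamical theory

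Take a smooth solution of (19) on a connected spacetime, with $\hat\Sigma$ nowhere zero. Let $Z$ be the set of points at which $\Phi\in\mathcal O$. This set is closed because $\mathcal O$ is closed. We show that it is also open.

Let $x_0\in Z$. The map $(g,\sigma)\mapsto g(\Phi_0+\sigma)$ from $\mathsf G\times\mathcal N$ to $\mathcal W$ is a submersion at $(1,0)$. Near $x_0$ we can therefore choose a gauge in which

$$
\Phi(x)=\Phi_0+\sigma(x),\qquad \sigma(x)\in\mathcal N,\qquad\sigma(x_0)=0 .
$$

Let $\mathcal E$ be the Euler–Lagrange four-form obtained by varying $\hat\Phi$ in (19) with the function $U(\Phi(x))$ held fixed. On the given solution it is smooth. By the chain rule, varying $\Phi$ in a direction $w\in\mathcal N$ gives

$$
\big(U'(\Phi)w\big)\,\hat\Sigma=\mathcal E\cdot\big(\hat\Phi'(\Phi)w\big). \tag{20}
$$

By (13), $U'(\Phi)w=U_2(\sigma,w)+O(\sigma^2)$. By (18), $\hat\Phi'(\Phi)w=O(\sigma^2)$. All derivatives of $\sigma$ in (20) are contained in $\mathcal E$ and $\hat\Sigma$, and $\mathcal E/\hat\Sigma$ is bounded on a compact neighbourhood of $x_0$. Since $U_2$ is non-degenerate, there is a constant $\kappa$ such that

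$$
|\sigma(x)|\le\kappa\,|\sigma(x)|^2 \tag{21}
$$

on that neighbourhood, in any fixed positive norm. Close to $x_0$ we have $\kappa|\sigma|<1$, and hence $\sigma=0$. Thus $Z$ is open, and so it is either empty or the whole spacetime.

In the second case $\hat\Phi=\Phi$ and $U=0$ everywhere. The equations for $\mathcal A$ and $\Psi$ are then those of the theory with prescribed $\Phi$.

Conversely, take a solution of the theory with prescribed $\Phi$. Variations of $\Phi$ along $\mathcal N$ leave (19) stationary, since both sides of (20) vanish. Variations along $T$ are gauge equivalent to variations of $\mathcal A$ and $\Psi$, so they also leave it stationary. The two theories therefore have the same solutions on this branch.

The argument holds for arbitrarily large curvature, because the curvature affects only $\kappa$. Around any such solution, $\sigma$ enters the quadratic action only as $-\frac12U_2(\sigma,\sigma)\Sigma$. It has no propagating modes, so the indefiniteness of $U_2$ produces no ghost.

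If anticommuting spinors are present, the fields take values in a finite-dimensional Grassmann algebra. The argument then applies to the ordinary part of $\sigma$. Equation (20) has the form $(U_2+O(\sigma))\sigma=0$, so the nilpotent part vanishes too.

## 4 General gauge groups and matter fields

We now let $\mathsf G$ be any simple real group, taken to be the connected real form of a simply connected complex group. The subgroup $\mathsf H$ is the image of a homomorphism $SL(2,\mathbb C)\times\mathsf K\to\mathsf G$ with finite kernel. Every multiplet is completely reducible under $\mathsf H$.

### 4.1 The neutral vector

Suppose that a Cartan unification exists. In the gauge $\Phi=\Phi_0$ its co-tetrad is $L(\Phi_0)\mathcal A\Phi_0$. The map $X\mapsto L(\Phi_0)X\Phi_0$ is then a non-zero $\mathsf H$-equivariant map from $\mathfrak g$ to the neutral representation $\mathbf 4$. By complete reducibility, $\mathfrak g$ contains a neutral vector $\mathfrak p\cong\mathbf 4$. This proves the necessity in (II).

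For example, with $\mathsf K=SO(10)$ the condition excludes the usual embeddings in $SO(1,13)$ and $SO(3,11)$, where the only Lorentz vectors form a $\mathbf 4\otimes\mathbf{10}$. It is met by $SO(1,14)$.

From now on we assume that $\mathfrak p$ exists. As shown in Appendix C, we can decompose

$$
\mathfrak g=\mathfrak h\oplus\mathfrak m,\qquad \mathfrak m=\mathfrak p\oplus\mathfrak b\oplus\mathfrak x, \tag{22}
$$

into invariant subspaces on each of which the Killing form is non-degenerate. Here $\mathfrak b\cong\mathbf 4\otimes\mathfrak k$ if $\mathfrak g$ contains such a summand in addition to $\mathfrak p$, and $\mathfrak b=0$ otherwise.

Appendix C also provides a contact field with the ingredients of Section 3.1 and one further property.

- **Extension.** Every $\mathsf H$-invariant element $z_0$ of any multiplet is the value $z(\Phi_0)$ of a covariant polynomial $z(\Phi)$.

### 4.2 The action in the broken phase

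Write $\mathcal A=(\omega,A)+\theta$, where $\theta\in\mathfrak m$ has the components $(e^I/\ell,B^I,X)$ in (22). If $\mathfrak b=0$, we set $B^I=b^I{}_Je^J$ with a zero-form $b\in\mathbf 4\otimes\mathbf 4\otimes\mathfrak k$, following the idea of Pagels [9].

For scalars $\phi\in\rho$ and fermions $\psi\in\mathbb C^2\otimes\mathcal R$, the Lagrangian we wish to obtain is

$$
\begin{aligned}
\mathcal L_0={}&\xi\,\epsilon_{IJKL}e^Ie^J\left(R^{KL}-B^K\!\cdot B^L\right)+\chi\,e_IB^I\!\cdot G\\
&-\pi^I\!\cdot\nabla\phi\;\Sigma_I+\tfrac12\pi^I\!\cdot\pi_I\,\Sigma
+\tfrac i2\left(\psi^\dagger\bar\sigma^I\nabla\psi-\nabla\psi^\dagger\bar\sigma^I\psi\right)\Sigma_I-W(\phi,\psi)\,\Sigma\\
&-Y^I\!\cdot X\,\Sigma_I+\tfrac12Y^I\!\cdot Y_I\,\Sigma+\tfrac12\,\zeta\cdot\zeta\,\Sigma.
\end{aligned} \tag{23}
$$

Here $\pi^I\in\mathbf 4\otimes\rho$ and $Y^I\in\mathbf 4\otimes\mathfrak x$ are auxiliary zero-forms, and $\bar\sigma^I$ are the Weyl matrices. The polynomial $W$ contains the cosmological constant, the potential, the masses and the Yukawa terms. The dot denotes a non-degenerate invariant bilinear form. On $\rho$ and $\mathfrak k$ it is positive, and its normalization on the factors of $\mathfrak k$ sets the gauge couplings.

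The field $\zeta$ collects the components needed to complete the zero-forms to multiplets. We must check that these have a non-degenerate form. Suppose that $\mathcal Z_0$ has a non-degenerate invariant symmetric form and occurs in a multiplet $\mathcal Z=\mathcal Z_0\oplus\mathcal Z_1$. Then

$$
\mathcal Z\oplus\mathcal Z^*=\mathcal Z_0\oplus\left(\mathcal Z_0^*\oplus\mathcal Z_1\oplus\mathcal Z_1^*\right), \tag{24}
$$

and the bracket also has such a form. The field $Y$ occurs in $\mathfrak g\otimes\mathfrak g$, and $b$ occurs in $\mathfrak g^{\otimes3}$. If $\rho$ occurs in a multiplet $\mathcal Z$, then $\pi$ occurs in $\mathfrak g\otimes\mathcal Z$. Matter can thus be included under two conditions.

- **Scalars.** The representation $\rho$ occurs, as a Lorentz scalar, in some multiplet.
- **Fermions.** Some multiplet consists of $\mathbb C^2\otimes\mathcal R$, possibly together with Weyl spinors in a real representation of $\mathsf K$. The latter are included in $\zeta$, with a Majorana mass and no kinetic term.

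### 4.3 The covariant action

We now lift (23) to a $\mathsf G$-invariant polynomial. This is the coset construction [10], with polynomials in a linear field replacing the coset representative.

In the gauge $\Phi=\Phi_0$ we have $D\Phi=\theta\Phi_0$. The map $\theta\mapsto\theta\Phi_0$ is injective on $\mathfrak m$, so it has an $\mathsf H$-equivariant left inverse. Extend that inverse to a covariant polynomial $\Theta(\Phi)$, and extend the projector onto $\mathfrak h$ to $\Pi(\Phi)$. Then

$$
\theta\overset*=\Theta(\Phi)D\Phi,\qquad (R,G)\overset*=\Pi(\Phi)\left(F-\tfrac12[\theta,\theta]\right),\qquad \nabla\Psi\overset*=D\Psi-\theta\Psi. \tag{25}
$$

The middle relation follows from $F=(R,G)+\nabla\theta+\frac12[\theta,\theta]$ and $\nabla\theta\in\mathfrak m$.

Each term of (23) is a product of $\theta$, $(R,G)$, $\Psi$ and $\nabla\Psi$, contracted with a constant $\mathsf H$-invariant tensor. We extend that tensor by zero on the complementary components of the multiplets, and then extend it to a covariant polynomial in $\Phi$. Substituting (25) gives an invariant polynomial $\mathcal L(\mathcal A,\Phi,\Psi)$ with $\mathcal L\overset*=\mathcal L_0$. The same procedure defines $e$ and $\Sigma$. Finally we insert $\mathcal L$ into (19).

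### 4.4 Equations of motion and recovery of the standard theory

By Section 3.3, a non-degenerate solution that meets the vacuum orbit is locally, in a suitable gauge, a solution of (23), and conversely. The last line of (23) gives

$$
\zeta=0,\qquad Y^I=0,\qquad X=Y_Ie^I=0,
$$

and does not affect the other equations. Varying $\pi^I$ gives $\pi_I=\nabla_I\phi$, which produces the kinetic term $-\frac12\nabla_I\phi\cdot\nabla^I\phi\,\Sigma$. Eliminating $B^I$, or $b$, produces the Yang–Mills term as in (12).

The result is the standard theory, including the torsion sourced by its fermions. Omitting the matter fields proves the sufficiency in (II).

## 5 Spinor fields and chirality

### 5.1 De Sitter subalgebras and mirror fermions

Suppose that $\mathfrak g$ contains a de Sitter or anti-de Sitter algebra that extends the Lorentz algebra and commutes with $\mathsf K$. This is the case in Section 2, and for the usual embeddings of $SO(10)$ in $SO(1,14)$, $SO(1,17)$ and $SO(2,16)$. We show that every multiplet is then vector-like under $\mathsf K$.

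In a complexified multiplet, the multiplicity space of each irreducible $\mathsf K$-representation is a representation of $\mathfrak{so}(5,\mathbb C)$. The rotation $\mathrm{diag}(1,1,1,-1,-1)$ exchanges the two $\mathfrak{sl}(2,\mathbb C)$ factors of the Lorentz algebra. Hence left-handed and right-handed spinors occur equally often in each multiplicity space.

Invariant mass terms cannot change this balance. One could omit the mirror fermions from (23), but the field equations would then leave them undetermined. A related obstruction for $E_8$ is due to Distler and Garibaldi [11].

### 5.2 The groups $SL(4N,\mathbb R)$

The criterion (II) asks for a neutral vector. It does not ask that this vector close with the Lorentz generators into a de Sitter algebra, and this leaves room for chirality.

Let $\mathsf K$ act faithfully on $\mathcal R=\mathbb C^N$, and regard $\mathbb C^2\otimes\mathcal R$ as $\mathbb R^{4N}$. The group $SL(2,\mathbb C)\times\mathsf K$ then maps into $SL(4N,\mathbb R)$. Every real-linear map is the sum of a complex-linear and an antilinear map, so

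$$
\mathfrak{gl}(4N,\mathbb R)=\big(\mathrm{End}\,\mathbb C^2\otimes\mathrm{End}\,\mathcal R\big)\oplus\big(\mathbf 4\otimes\mathcal R\otimes\mathcal R\big). \tag{26}
$$

The first summand contains only Lorentz scalars and bivectors. The second consists of antilinear maps, which are traceless. Consequently, $\mathfrak{sl}(4N,\mathbb R)$ contains a neutral vector if and only if $\mathcal R\otimes\mathcal R$ contains a $\mathsf K$-singlet.

The same condition is necessary for any simple group whose fermion multiplets add up to $\mathbb C^2\otimes\mathcal R$. Such a group acts non-trivially on the fermions, so its Lie algebra is a subalgebra of (26).

### 5.3 The standard model

Written as left-handed fields, the fermions of the minimal standard model have hypercharges $\frac16,-\frac23,\frac13,-\frac12,1$. No two of these sum to zero, so $\mathcal R\otimes\mathcal R$ has no singlet, for any number of families. This proves the second half of (III).

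Now let $\mathcal R$ be one family including the right-handed neutrino, so that $N=16$, and let $\mathsf K=S(U(3)\times U(2))$. The neutrino is a singlet $|0\rangle$. With real Majorana matrices $\gamma_I$, the generators

$$
\mathsf P_I=\gamma_I\otimes|0\rangle\langle0| \tag{27}
$$

form a neutral vector in $\mathfrak{sl}(64,\mathbb R)$. Their commutators act on the right-handed neutrino alone, while the Lorentz generators act on the whole family. This is how the obstruction of Section 5.1 is avoided.

The complex-linear maps that send $|0\rangle$ to the lepton doublet and act trivially on spinor indices are traceless Lorentz scalars. They form a Higgs doublet in the adjoint multiplet. Both conditions of Section 4.2 therefore hold, with the three families in three copies of $\mathbb R^{64}$. The Yukawa matrices and neutrino masses are part of $W$ and are arbitrary. This completes the proof of (III).

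### 5.4 An arbitrary standard theory

Let $\mathsf K$, $\rho$ and $\mathcal R$ be arbitrary, and let $\rho_f$ be a faithful real representation of $\mathsf K$. Put

$$
\rho'=\mathbf 1\oplus\mathfrak k\oplus\rho\oplus\rho_f,\qquad \mathcal R'=\mathcal R\oplus(\rho'\otimes\mathbb C),\qquad N=\dim_{\mathbb C}\mathcal R'. \tag{28}
$$

The added spinors are Majorana spinors in $\rho'$. They belong to $\zeta$ and vanish by their field equations. Let $|0\rangle$, $|a\rangle$ and $|i\rangle$ be bases of the first three summands of $\rho'$. The traceless matrices

$$
\gamma_I\otimes|0\rangle\langle0|,\qquad \gamma_I\otimes|a\rangle\langle0|,\qquad 1\otimes|i\rangle\langle0|
$$

transform as $\mathbf 4$, $\mathbf 4\otimes\mathfrak k$ and $\rho$. All the conditions of Section 4 are met, which proves (I). In this realization the auxiliary one-form $B^I$ is part of the connection, as it is in the Abelian model.

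## 6 Alternative ideas

Polynomial matter actions with a separate Yang–Mills connection were given by Pagels [9], by Westman and Zlosnik [4], and by Gallagher, Koivisto and Marzola [7]. The first order terms in (23) are of these known types. Wilczek [12] proposed potentials as a way of breaking the de Sitter symmetry.

Unification by enlarging the Lorentz group is reviewed in [13]. Nesti and Percacci [14] placed one chiral family in the real $\mathbf{64}$ of $Spin(3,11)$, and Section 5.3 uses the same real space. Their soldering form is a field independent of the connection. This is also true of the $SO(1,13)$ theory of [15] and the $SL(2N,\mathbb C)$ theories of [16]. Extensions of the Plebanski action [17, 18] use additional two-form fields and recover Einstein–Yang–Mills theory as an approximation, together with further fields.

Among recent proposals, Stefas and Zoupanos [19] embed $SO(1,5)$ gravity and $SO(10)$ in $SO(1,17)$. In their gravitational sector, additional components of the connection are fixed by imposed conditions. The superconnection action of [20] contains non-Abelian fields and fermions, but it uses the Hodge dual and is manifestly invariant only under the unbroken group. Alvarez [8] proves equivalence to Yang–Mills theory for a projected action on a metric background, with the Higgs field constrained to its orbit and the curvature weak.

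We know of no earlier non-Abelian model that meets the three requirements of Section 1, with or without matter.

## 7 Conclusions and discussion

The unification proposed in [4] extends to every compact gauge group, to scalars and to chiral fermions, with all fields varied. A single condition decides which groups can be used: the Lie algebra must contain a neutral Lorentz vector. When the fermions fill their multiplets, this becomes a condition on the fermion spectrum. The minimal standard model fails it, and the right-handed neutrino repairs it.

These results are classical and have the following limits.

- They concern the branch of solutions that meets the vacuum orbit and has a non-degenerate co-tetrad. Other branches may exist, and we have not explained why this one should be selected.
- The transverse components of the contact field are auxiliary. They do not give a propagating gravitational Higgs boson.
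- The action of Sections 2 and 3 is explicit, but for general groups the contact multiplet comes from an existence theorem. The polynomials can have high degree, and we have identified no symmetry that protects their form against quantum corrections.

Finally, (I) shows that polynomial simplicity and the gauge principle place no restriction on the couplings of a standard theory. Any relation among the couplings must come from a further principle, such as a bound on the degree of the action.

## Appendix A: The one-forms $\mathcal B$ and $B^I$

**Components of $\mathcal B$.** In the gauge (2), $\mathcal B^{AB}$ vanishes unless its second index is internal. For $A=I$ or $A=4$ we have $Df^{Acd}=\mathcal A^{Aa}f^{acd}$, so $\mathcal B^{Ab}=\mathcal A^{Ab}$. For two internal indices,

$$
\mathcal B^{ae}=\mathcal A^{ae}+2\mathcal A^{bd}f^{adc}f^{ebc}.
$$

Contract the Jacobi identity $f^{adc}f^{ebc}+f^{dec}f^{abc}+f^{eac}f^{dbc}=0$ with the antisymmetric $\mathcal A^{bd}$. The first two terms become equal, and we obtain

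$$
\mathcal B^{ae}=\mathcal A^{ae}-f^{aec}f^{bdc}\mathcal A^{bd}=X^{ae}.
$$

This proves (6).

**Elimination of $B^I$.** Suppress the adjoint index and write $B_I=(u_{IJ}+w_{IJ})e^J$, with $u$ symmetric and $w$ antisymmetric. Let $\tilde G^{IJ}=\frac12\epsilon^{IJKL}G_{KL}$. Using $e^Ie^Je^Ke^L=-\epsilon^{IJKL}\Sigma$, the last two terms of (11) become

$$
\left[-2\xi\left((u^K{}_K)^2-u_{IJ}u^{IJ}+w_{IJ}w^{IJ}\right)-\chi\,w_{IJ}\tilde G^{IJ}\right]\Sigma .
$$

The equation for $u$ is $u_{IJ}=\eta_{IJ}u^K{}_K$, which implies $u=0$. The equation for $w$ is $w=-\chi\tilde G/(4\xi)$. Substitution gives

$$
\frac{\chi^2}{8\xi}\tilde G_{IJ}\tilde G^{IJ}\,\Sigma=-\frac{\chi^2}{8\xi}G_{IJ}G^{IJ}\,\Sigma,
$$

which is the Yang–Mills term in (12).

## Appendix B: Properties of the quartic potential

Throughout this appendix $J$ is evaluated at $\Phi_0$.

**The kernel of $J$.** Clearly $T\subset\ker J$. Conversely, suppose that $\delta c=0$. By adding elements of $T$, generated in the $I4$, $a4$ and $Ia$ planes, we can arrange that $\delta V^I=\delta V^a=\delta E^{IJKa}=0$. Then:

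1. $\delta c_2=0$ gives $\delta f^{4BC}=0$, and $\delta c_4=0$ gives $\delta E^{4BCD}=0$.
2. $\delta c_5=0$ reads $\delta E^{ABCd}f_{dFH}+E^{ABCL}\delta f_{LFH}=0$. The choice $ABC=IJK$ gives $\delta f_{LFH}=0$. Since $\mathfrak k$ has no centre, it follows that $\delta E^{ABCd}=0$.
3. The $44$, $IJ$ and $ab$ components of $\delta c_1=0$ give $\delta V^4=0$, $\delta E^{IJKL}=0$ and $\delta Q^{ab}=0$.
4. Only $\delta f^{abc}$ remains, and $\delta c_3=0$ says that it is an infinitesimal deformation of the Lie bracket.

Whitehead's second lemma states that $H^2(\mathfrak k,\mathfrak k)=0$ for semisimple $\mathfrak k$ [21]. Hence $\delta f$ is induced by an infinitesimal change of basis. The Killing form is $-Q^{ab}$, and it is unchanged, so this change of basis lies in $\mathfrak{so}(n)$. Thus $\ker J=T$.

**The operator $J^\dagger J$.** Let $\tau$ be the time reflection acting on tensors. Let $\tau_1$ act on $(V,E,f)$ as $(\tau,-\tau,\tau)$, and let $\tau_2$ act on $(c_1,\dots,c_5)$ as $(\tau,\tau,\tau,-\tau,-\tau)$. The signs in (15) make both $\langle\cdot,\tau_1\cdot\rangle$ and $\langle\cdot,\tau_2\cdot\rangle$ positive definite.

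We have $\tau_1\Phi_0=\Phi_0$ and $c(\tau_1\Phi)=\tau_2c(\Phi)$, so $J\tau_1=\tau_2J$. Therefore $J^\dagger$ is also the adjoint of $J$ for these positive forms. It follows that $J^\dagger J$ is diagonalizable, with non-negative eigenvalues and kernel $T$, and that its image $\mathcal N$ is a complement of $T$.

The Hessian is $U_2(\sigma,\sigma')=\mu^4\langle\sigma',J^\dagger J\sigma\rangle$. It vanishes for $\sigma'\in T$. If it also vanishes for all $\sigma'\in\mathcal N$, then $J^\dagger J\sigma=0$, and so $\sigma=0$ for $\sigma\in\mathcal N$. Finally, $q(J^\dagger J)J^\dagger J$ is the identity on $\mathcal N$. This proves (13).

**Closedness of the orbit.** Suppose that $g_k\Phi_0$ converges. The projectors $P$, $VV$ and $Q$ converge to complementary orthogonal projectors with the same ranks and signatures. We can therefore choose convergent orthonormal frames $h_k$ adapted to them. Then $h_k^{-1}g_k\in O(1,3)\times O(1)\times O(n)$. Multiplying $g_k$ on the right by an element of $SO_0(1,3)$, which fixes $\Phi_0$, we can make $g_k$ bounded. A subsequence converges, so the limit lies on the orbit.

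## Appendix C: Contact fields for a general group

**The decomposition (22).** The Killing form of $\mathfrak g$ is non-degenerate on the semisimple part of $\mathfrak h$ and negative definite on its compact centre. These two parts are orthogonal, so we may take $\mathfrak m=\mathfrak h^\perp$.

Each irreducible summand of $\mathbf 4\oplus(\mathbf 4\otimes\mathfrak k)$ is absolutely irreducible and has an invariant symmetric form. On the corresponding isotypic component of $\mathfrak g$, the Killing form is that form times a non-degenerate symmetric form on the multiplicity space. Choosing orthogonal non-null vectors in the multiplicity spaces defines $\mathfrak p$ and $\mathfrak b$. We let $\mathfrak x$ be their orthogonal complement in $\mathfrak m$.

**The orbit.** The algebra $\mathfrak h$ is the sum of a semisimple algebra and the algebra of a compact torus. The Zariski closure $\mathsf H_{\mathbb C}$ of $\mathsf H$ is therefore reductive, with Lie algebra $\mathfrak h_{\mathbb C}$.

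We use the following theorem [22]. If $\mathsf H_{\mathbb C}$ is a reductive subgroup of a connected reductive group $\mathsf G_{\mathbb C}$, both defined over $\mathbb R$, then some rational representation defined over $\mathbb R$ contains a real vector $\Phi_0$ whose orbit $\mathcal O_{\mathbb C}$ is closed and whose stabilizer is $\mathsf H_{\mathbb C}$.

Each $\mathsf G$-orbit in the real points of the smooth variety $\mathcal O_{\mathbb C}$ has full dimension. Each is thus open in that set, and hence also closed. So $\mathcal O$ is closed.

**Extension.** An $\mathsf H$-invariant $z_0\in\mathcal Z$ is fixed by $\mathsf H_{\mathbb C}$. Hence $g\Phi_0\mapsto gz_0$ is a regular map on $\mathcal O_{\mathbb C}$. Since the orbit is closed, this map is the restriction of a polynomial of some degree $d$.

Restriction to the orbit is an equivariant linear map on the finite-dimensional space of $\mathcal Z$-valued polynomials of degree at most $d$. By complete reducibility, an invariant element of its image has an invariant preimage. The real part of that preimage is the required $z(\Phi)$.

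**The polynomials $s$ and $U$.** Let $\mathcal W_1$ be the real multiplet just obtained, and write $\mathcal W_1=T\oplus\mathcal N_1$ as an $\mathsf H$-representation. Take $\mathcal W=\mathcal W_1\oplus\mathcal W_1^*$, with vacuum value $(\Phi_0,0)$. The orbit is unchanged, and

$$
\mathcal N=\mathcal N_1\oplus\mathcal N_1^*\oplus T^* .
$$

Since $T\cong\mathfrak m$, the Killing form and the duality pairing give a non-degenerate invariant symmetric form $U_2$ on $\mathcal N$. Extend it by zero on $T$.

For large $d$, the real polynomials of degree at most $d$ that vanish on $\mathcal O_{\mathbb C}$ generate its ideal. They form a multiplet, and evaluating them defines a covariant polynomial $c(\Phi)$. Because the orbit is smooth, $c'(\Phi_0)$ has kernel $T$. It therefore has an $\mathsf H$-equivariant left inverse on $\mathcal N$.

Extend that inverse to a covariant polynomial $\Gamma(\Phi)$, and extend $U_2$ to $U_2(\Phi)$. Then

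$$
s=\Gamma(\Phi)\,c(\Phi),\qquad U=\tfrac12U_2(\Phi)(s,s)
$$

satisfy (13).
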